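\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\always}{\mathop{\mathsf{G}}}
\newcommand{\eventually}{\mathop{\mathsf{F}}}
\newcommand{\nextt}{\mathop{\mathsf{X}}}
\newcommand{\until}{\mathbin{\mathsf{U}}}
\newcommand{\LTLX}{LTL\textbackslash X}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\Move}{\mathit{Move}}
\newcommand{\Id}{\mathit{Id}}
\newcommand{\cmd}[1]{\textsf{#1}}
\newcommand{\step}[1]{\smallskip\noindent{\bf #1}}

\title{Parameterized Synthesis without a Fixed Architecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study whether a parameterized specification is realizable for every number
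of processes when no communication architecture is prescribed, and whether one
finite description implements all its instances. For specifications that
combine a requirement on each process with an invariant on pairs of outputs, we
determine exactly which invariants make realizability decidable. With
requirements in \LTLX, only vacuous invariants do, and mutual exclusion alone
makes the problem $\Pi^0_1$-complete. With GR(1) requirements, the problem is
decidable exactly for lock-like invariants, and for these a token ring
implements everything that is realizable. Our main result is that the
obstruction disappears under probabilistically fair inputs. Realizability for
all sizes is then decidable for arbitrary LTL requirements on each process,
combined with arbitrary universally quantified constraints on the steps of
ordered tuples of processes. If every instance has some controller, we can
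compute a single randomized finite-state process whose copies implement all
instances.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A synthesis procedure takes a temporal specification and either builds a
reactive system that meets it or reports that there is none~\cite{BL69,PR89}.
Many specifications describe a whole family of systems, one for each number $n$
of components. An example is
\[
\begin{array}{lll}
 & \forall i. & \always(r_i \rightarrow \eventually g_i)\\
\wedge & \forall i\neq j. & \always\neg(g_i\wedge g_j)\\
\wedge & \forall i<j. & \always(r_i\rightarrow \nextt\neg g_j).
\end{array}
\]
The first two lines ask for an arbiter that answers requests $r_i$ by exclusive
grants $g_i$. The third line gives priority to clients with a smaller index.

Jacobs and Bloem~\cite{JB14} raised two questions about such families. Is the
specification realizable for every $n$? If so, can one find a single recipe
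that produces all the implementations? Their approach fixes an architecture,
such as a token ring, and searches for a process that can be replicated in it.
They proved this search problem undecidable and gave a semi-decision procedure.
Their proof depends on processes that cannot see each other's inputs, and a
specification without a token-ring implementation may well be realizable. So
their results leave the two questions open for the specification itself.

We address the questions directly. An instance counts as realizable if it has
any synchronous controller, which may see all inputs and may depend arbitrarily
on $n$.

For worst-case inputs we classify the specifications that consist of a
requirement on each process and an invariant on pairs of outputs
(Theorem~\ref{thm:dichotomy}). With requirements in \LTLX, every invariant that
is not vacuous makes realizability undecidable. This includes the shape
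$\forall i.\,\varphi(i)\wedge\forall i\neq j.\,\always\neg(g_i\wedge g_j)$ of
the arbiter in~\cite{JB14}. With GR(1) requirements, realizability is decidable
exactly for invariants that behave like locks, and for these the restriction to
token rings loses nothing.

A general decision procedure must therefore assume something about the
environment. We show that fairness is enough. Suppose that in every step each
permitted input occurs with positive probability, and that the specification
has to hold with probability one. Then both questions have a positive answer
for all \emph{universal} specifications (Theorem~\ref{thm:main}). These combine
an arbitrary LTL formula for each process with arbitrary universally quantified
constraints on the steps of tuples $i_1<\dots<i_k$. They can express locks,
semaphores, readers and writers, shared signals and priorities, in any
combination. Realizability for all $n$ is decidable. Whenever it holds, we can
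compute one randomized finite-state process whose copies implement every
instance, so the implementations have size linear in $n$.

\subsubsection*{Related Work.}
The method of~\cite{JB14} rests on the cutoffs of Emerson and
Namjoshi~\cite{EN03}. It has been extended to the AMBA bus~\cite{BJK14} and to
guarded protocols~\cite{AJK16}. Maderbacher and Bloem~\cite{MB26} generalize
solutions of small instances to a parameterized program. These procedures need
not terminate. The decidable case in~\cite{JB14} has no constraint that relates
two processes. B\'erard et al.~\cite{BBLS20} consider first-order
specifications over data words and obtain decidability when the environment has
access to boundedly many processes.

The closest decidability results concern population control, where a controller
broadcasts one letter per step to unordered agents. Bertrand et
al.~\cite{BDG19} solve it for reachability against an adversary, and Hazard et
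al.~\cite{HIK26} treat some parity conditions. Colcombet et al.~\cite{CFO21}
solve it for reachability with random agents, and Gimbert et al.~\cite{GMT24}
determine the complexity of that problem. Theorem~\ref{thm:main} adds
individual outputs, constraints on inputs, an order on the processes and full
LTL. From~\cite{CFO21,GMT24} we take the plan of combining a downward-closed
winning region with a random walk inside it and a reachability test for all
population sizes. The device of isolating one agent by conflicting demands,
used in Section~\ref{sec:decidability}, also comes from this line of work.

For unordered agents the reachability test is the sequential flow problem
of~\cite{CFO21}. Its ordered counterpart corresponds to the one-dimensional
lossy tiling problem of Blumensath, Carton and Colcombet~\cite{BCC14}, whose
permutation-invariant case was solved by Blumensath, Colcombet and
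Parys~\cite{BCP16}. We need the ordered case as a tool, and
Section~\ref{sec:closure} proves it in the language of regular model
checking~\cite{BJNT00}. Esparza and Krasotin~\cite{EK25} study almost-sure
verification in that framework when the reachability relation is given.

\section{Preliminaries}
\label{sec:prelim}

We use standard facts about LTL and deterministic parity automata. A run is
accepting if the largest priority seen infinitely often is even. Games on
finite graphs with $\omega$-regular goals are determined, decidable and won by
finite-state strategies~\cite{BL69}.

\subsection{Reactive Systems}

\subsubsection*{Controllers.}
Each process $i\in\{1,\dots,n\}$ has its own copies of finitely many Boolean
input and output variables. All variables are false at time $0$. At every later
time the outputs are set first, and then the inputs. A \emph{controller} for
$n$ processes chooses the next outputs of all processes as a function of the
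whole trace so far. A \emph{randomized controller} chooses a probability
distribution on them.

\subsubsection*{Templates.}
A \emph{template} is a finite-state process that does not depend on $n$. In a
\emph{token ring}, $n$ copies of a template run synchronously and communicate
only by passing a valueless token, which starts at process $1$. In a
\emph{chain}, the copies are arranged in a line. In each step they pass one
message from a fixed finite set along the line from process $n$ to process $1$,
and one message back, and each copy may modify the messages. A copy sets its
outputs when the second message arrives. In both cases a copy reads only its
own inputs.

\subsection{Words and Relations}

A \emph{subword} is obtained by deleting letters. A language is \emph{closed}
if it contains all subwords of its members. We use the following consequences
of Higman's lemma~\cite{Hig52}; see~\cite{ACBJ04} for the last one.
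\begin{enumerate}
\item[(H1)] Every closed language $A$ has a \emph{threshold} $\ell$: a word is
in $A$ if all its subwords of length at most $\ell$ are. In particular, $A$ is
regular.
\item[(H2)] There is no infinite strictly descending chain of closed languages.
\item[(H3)] Every closed language is a finite union of products
$e_1\cdots e_r$, where each $e_i$ is $\{a,\varepsilon\}$ for a letter $a$, or
$\Gamma^*$ for a set $\Gamma$ of letters.
\end{enumerate}
We identify a tuple of words of equal length with a word over the product
alphabet. A \emph{closed relation} is thus one that is preserved when the same
positions are deleted from all components. Regular relations are effectively
closed under Boolean operations, projection and composition. We write $\Id$ for
the identity relation.

\section{Parameterized Realizability}
\label{sec:worst}

In this section the inputs are arbitrary. We define the problem, identify the
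invariants for which it reduces to synthesis in token rings, and prove it
undecidable in the remaining cases.

\subsection{Definition}

A parameterized specification is \emph{realizable for all $n$} if for every
$n\geq1$ there is a controller for $n$ processes all of whose traces satisfy
it.

\subsubsection*{Invariants.}
Let $o_i$ be the joint value of some designated outputs of process $i$, and let
$\sim$ be a symmetric relation on these values, called \emph{compatibility}. It
defines the invariant
\[ \mathit{Inv}_\sim \;=\; \forall i\neq j.\ \always(o_i\sim o_j). \]
A value $a$ is \emph{shareable} if $a\sim a$, and \emph{usable} if it is
compatible with a shareable value. We assume that the initial value is
shareable. If there are more processes than values, some value is repeated in
every step, so only usable values can occur. We call $\sim$
\begin{itemize}
\item \emph{vacuous} if any two usable values, equal or not, are compatible;
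\item \emph{lock-like} if every shareable value is compatible with every usable
value.
\end{itemize}

\begin{exa}
Let $o_i$ be the set of locks held by process $i$, and let sets be compatible
if they are disjoint. This invariant is lock-like but not vacuous. With one
lock it is mutual exclusion. The readers--writers invariant is not lock-like,
since reading is shareable and excludes writing. Agreement, $o_i=o_j$, is not
lock-like either.
\end{exa}

\subsubsection*{Requirements.}
We fix $\sim$ and let the requirement on the processes vary. It may use any
further inputs and outputs. An \emph{\LTLX\ requirement} is a formula $\varphi$
without $\nextt$ over the variables of one process. It gives the specification
$\mathit{Inv}_\sim\wedge\forall i.\,\varphi(i)$.

A \emph{GR(1) requirement}~\cite{PPS06} is a deterministic automaton over the
valuations of one process, with states $Q$, a state $q_0$ for time $0$, and
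sets $Q_s,Q_a,Q_g\subseteq Q$. With $q_i$ denoting the state of the automaton
of process $i$, it gives the specification
\[
\mathit{Inv}_\sim\ \wedge\ \forall i.\always(q_i\in Q_s)\ \wedge\
\Big(\big(\forall i.\always\eventually\, q_i\in Q_a\big)\rightarrow
\big(\forall i.\always\eventually\, q_i\in Q_g\big)\Big).
\]
We require that from every state the inputs can force infinitely many visits to
$Q_a$, whatever the outputs are. This is the usual well-separation
condition~\cite{KP10}, imposed on each process.

\subsection{Reduction to Token Rings}

\begin{lem}
\label{lem:ring}
Let $\sim$ be lock-like. A specification with a GR(1) requirement is realizable
for all $n$ if and only if one template implements it in all token rings. This
is decidable, and the template is computable.
\end{lem}

\begin{proof}
Call $P\subseteq Q_s$ a \emph{waiting set} if a single process can do each of
the following from every $q\in P$.
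\begin{enumerate}
\item[(1)] Choose outputs with a shareable value so that the next state is in
$P$ for every input.
\item[(2)] Using only usable values and staying in $Q_s$, force the play either
to visit $Q_a$ only finitely often, or to \emph{finish}, which means to visit
$Q_g$ and then reach $P$.
\end{enumerate}
Both conditions are decidable and monotone in $P$, so the largest waiting set
is computable.

Suppose that a waiting set contains $q_0$. Let processes without the token
follow (1). The holder of the token follows a finite-state strategy for (2) and
passes the token when it finishes. The invariant holds because $\sim$ is
lock-like. If some holder never finishes, it violates its assumption. Otherwise
every process visits $Q_g$ infinitely often.

Conversely, suppose that the specification is realizable for all $n$. Call a
word in $Q^n$ \emph{winning} if some controller meets the specification from
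these states. Subwords of winning words are winning, because a controller can
simulate the omitted processes with inputs that meet their assumptions. Let $P$
be the set of states $q$ such that $q^n$ is winning for all $n$. Then
$q_0\in P$, and the number of letters outside $P$ in a winning word is bounded.
It remains to show that $P$ is a waiting set. Let $q\in P$.

For (1), consider the first step of a winning controller from $q^n$. As $n$
grows, some valuation of the outputs is given to unboundedly many processes.
Its value is shareable. Giving all these processes the same input shows that
each successor state is in $P$.

If (2) fails, the inputs have a strategy that defeats it. Play this strategy
independently on $n$ processes, for large $n$, against a winning controller
from $q^n$. Only usable values occur, and all processes stay in $Q_s$. So every
process visits $Q_a$ infinitely often and never finishes. As the controller
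wins, every process visits $Q_g$, and from then on it stays outside $P$. We
reach a winning word with $n$ letters outside $P$, a contradiction.
\end{proof}

\subsection{Decidability}
\label{sec:decidability}

\begin{thm}
\label{thm:dichotomy}
Fix a compatibility relation $\sim$.
\begin{enumerate}
\item[a)] For \LTLX\ requirements, realizability for all $n$ is decidable if
$\sim$ is vacuous, and $\Pi^0_1$-complete otherwise.
\item[b)] For GR(1) requirements, it is decidable if $\sim$ is lock-like, and
$\Pi^0_1$-complete otherwise.
\end{enumerate}
\end{thm}

\begin{proof}
Each instance is a finite game, so the problems are in $\Pi^0_1$.
Lemma~\ref{lem:ring} gives the decidable part of b). If $\sim$ is vacuous, the
specification is realizable for all $n$ exactly if one process can realize
$\varphi$ with usable values. This gives the decidable part of a).

For hardness we reduce from non-halting of a deterministic two-counter machine
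$M$ started with empty counters~\cite{Min67}. An instruction halts, increments
a counter, or tests a counter and decrements it if it is positive. We may
assume that $M$ increments infinitely often if it does not halt. We first
describe a protocol that relies on two properties, and then enforce these
properties with the invariant.

\step{The protocol.}
The first input of a process makes it a \emph{leader} or a \emph{worker}. A
leader has a current instruction of $M$. A worker has a status in
$\{\cmd{fresh},1,2,\cmd{used},\cmd{out}\}$. Time is divided into rounds of
fixed length, and each round begins with three steps.
\begin{enumerate}
\item Each worker may declare itself \emph{selected}. Each leader pauses or
proposes a command other than \cmd{object}.
\item If a leader has proposed a \cmd{move}, its input may replace the proposal
by \cmd{object}. The resulting command is \emph{announced} by the leader.
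\item Each worker outputs a \emph{guess} of the command and applies its guess.
\end{enumerate}
The commands have the following meaning.
\begin{itemize}
\item \cmd{start}: The leader goes to the first instruction. The worker becomes
\cmd{fresh}.
\item $\cmd{zero}(c)$, allowed at a test of counter $c$: The leader takes the
zero branch. The worker must not have status $c$.
\item $\cmd{move}(p,q)$, allowed with $(p,q)=(\cmd{fresh},c)$ at an increment
of $c$ and with $(p,q)=(c,\cmd{used})$ at a test of $c$: The leader continues
as after the increment or decrement. A selected worker must have status $p$,
and gets status $q$.
\item \cmd{object}: The leader goes to the first instruction. A selected worker
becomes \cmd{out}. Any other worker that is not \cmd{out} becomes \cmd{fresh}.
\item \cmd{done}: The worker must not be \cmd{fresh}.
\end{itemize}
A leader's first announcement must be \cmd{start}, and so must its first
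announcement after each pause and after each \cmd{done}. Every leader must
announce \cmd{done} infinitely often. All rules concern a single process. If
the role, instruction, status, position in the round and choices made in the
round are kept in additional outputs, the rules are one-step conditions and one
recurrence condition. The two properties to be enforced are:
\begin{enumerate}
\item[(S)] In each round at most one worker is selected.
\item[(B)] In all but finitely many rounds, every guess agrees with every
announcement.
\end{enumerate}

Suppose that $M$ does not halt. The \emph{honest} controller serves the leaders
in turn, while the other leaders pause. It announces \cmd{start} and simulates
$M$, representing counter $c$ by the workers of status $c$. It selects one
suitable worker for each move, and announces \cmd{done} as soon as no worker is
fresh. All guesses are correct; if there is no leader, the workers always guess
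\cmd{start}. Each objection puts one more worker out, so a turn contains
finitely many objections. After the last one the increments exhaust the fresh
workers. Hence every turn ends, and all rules hold.

Suppose that $M$ halts after $m$ increments. Let the inputs create one leader
and $m+1$ workers, and object to a move exactly if no worker is selected.
Assume that the rules, (S) and (B) hold. Take a \cmd{done} so late that all
guesses since the last \cmd{start} are correct. The leader does not pause in
between. By induction over these rounds, no worker is out, the instruction and
the counters form a configuration on the run of $M$, and the number of workers
that are not fresh is the number of increments leading to that configuration.
Indeed, a move is executed only with exactly one selected worker, a
$\cmd{zero}(c)$ only with an empty counter, and an objection restores the
initial configuration. So some worker is fresh at \cmd{done}, a contradiction.

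To enforce (S) and (B), we extend each round by further steps: a
\emph{selection slot}, and one slot for each command.

\step{Invariants that are not lock-like.}
There are shareable values $a,b$ and a value $y$ with $y\sim a$ and
$y\not\sim b$. In the selection slot, a selected worker must output $y$ or $b$,
as dictated by its preceding input. A leader that announces a command must
output $y$ in the slots of all other commands. A worker must output $b$ in the
slot of its guess. A wrong guess violates the invariant. So do two selected
workers, if the inputs dictate different values to them. Hence the
specification is unrealizable for $m+2$ processes if $M$ halts.

The honest controller can obey the new rules. In each slot either one process
must output $y$, or some processes must output $b$, or no process is
constrained. The unconstrained processes output $b$ in the second case and $a$
at all other times. The requirement is expressible in LTL, and also as a GR(1)
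requirement with $Q_a=Q$. This completes b).

\step{Invariants that are lock-like but not vacuous.}
There are a shareable value $u$ and a value $s$ with $s\sim u$ and
$s\not\sim s$. A selected worker must output $s$ in the selection slot, which
enforces (S). A leader that announces a command must output $s$ in the slots of
all other commands. Between its guess and the slots, a worker may be
\emph{probed} by its input. If a probed worker outputs $s$ in the slot of its
guess, it is \emph{released} from all further obligations. We require of each
worker that it is eventually released or is probed only finitely often.

If $M$ halts, let the inputs probe exactly the workers whose guess differs from
an announced command. The leader occupies the slot of such a guess, so no
worker is ever released. The new requirement then implies (B), and the
specification is unrealizable for $m+2$ processes.

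If $M$ does not halt, the honest controller outputs $u$ wherever $s$ is not
required. The slot of the common guess is then free. Whenever unreleased
workers are probed, the controller uses this slot to release one of them. It
then begins the current turn again with \cmd{start}, ignoring released workers.
This happens at most $n$ times, so all rules hold.

\step{Removing the next operator.}
Let $\varphi$ be either of the two LTL requirements. Add one input and one
output. As in~\cite{PW97}, obtain $\varphi'$ by replacing each subformula
$\nextt\chi$ by
$\bigvee_\lambda\big(\lambda\wedge(\lambda\until(\neg\lambda\wedge\chi))\big)$,
where $\lambda$ ranges over the valuations of one process. The two formulas
agree on traces in which consecutive valuations always differ. A controller for
$\varphi$ satisfies $\varphi'$ if it toggles the new outputs in every step. A
controller for $\varphi'$ satisfies $\varphi$ if we supply it with toggling new
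inputs. This completes a).
\end{proof}

In particular, the arbiter specifications that are realizable for all $n$ are
not recursively enumerable. Any method that enumerates templates and verifies
them, for instance by a cutoff, therefore misses some of them, whatever
architecture it uses.

\section{Reachability for Closed Relations}
\label{sec:closure}

Under fair inputs, synthesis comes down to the existence of certain paths in
systems of every size. This section provides the tool that decides such
questions.

\begin{thm}
\label{thm:closure}
Given an automaton for a closed relation $K\subseteq(Q\times Q)^*$, one can
compute an automaton for its reflexive and transitive closure $R$.
\end{thm}

The relation $R$ is closed and hence regular. The difficulty is to recognize
that a candidate for $R$ contains no spurious pairs. We give a proof system for
this, based on induction over the number of processes, and show that it is
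complete.

\subsection{Certificates}

A \emph{marked word} has the form $u[\beta]v$, where $u,\beta,v$ are words over
$Q\times Q$ and $\beta$ is not empty. It \emph{lies in} a closed relation $A$
if $u\beta^nv\in A$ for all $n$. Marked words with the same three lengths are
composed position by position. Let $H$ be a set of marked words whose middle
parts have a common length. A marked word \emph{reduces to $H$} if it has the
form $ux[\beta]v$ or $u[\beta]xv$, where $x$ is a letter of $\beta$ and
$u[\beta]v\in H$. The \emph{certified} relations are generated by three rules.
\begin{enumerate}
\item[(C1)] $K\cup\Id$ is certified.
\item[(C2)] The union and the composition of two certified relations are
certified.
\item[(C3)] Let $A$ be certified, let $H$ be regular, and let $N\in\mathbb N$.
Suppose that each member of $H$ is a composition of at most $N$ marked words,
each of which lies in $A$ or reduces to $H$. Then the set of all subwords of
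words $u\beta^nv$ with $u[\beta]v\in H$ is certified.
\end{enumerate}
Every certified relation is closed and contained in $R$. For (C3), each
$u[\beta]v\in H$ lies in $R$ by induction on $|uv|$, because $x\beta^n$ and
$\beta^nx$ are subwords of $\beta^{n+1}$ for every letter $x$ of $\beta$.

The premise of (C3) is an inclusion between regular sets, since $u[\beta]v$
lies in $A$ exactly if $u\beta^\ell v\in A$ for a threshold $\ell$ of $A$. So
we can enumerate automata for the certified relations, and stop when one of
them contains $K\cup\Id$ and is transitive. That relation is $R$. To prove
Theorem~\ref{thm:closure}, we have to show that $R$ is certified.

\begin{exa}
Let $Q=\{p,q\}$, and let $K$ change at most one $p$ into $q$. Take
$\beta=(p,p)(q,q)$, and let $H$ consist of all $u[\beta]$ in which $u$ avoids
the letter $(q,p)$. A member $u'(p,q)[\beta]$ is the composition of
$u'(p,p)[\beta]$, which reduces to $H$, and a marked word that lies in $K$.
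Every other member reduces to $H$ or lies in $\Id$. So (C3) certifies $R$.
\end{exa}

\subsection{Strips and Ranks}

\subsubsection*{Levels.}
Choose certified relations $A_0\subseteq A_1\subseteq\cdots$ such that
$K\cup\Id\subseteq A_0$, $A_k\circ A_k\subseteq A_{k+1}$, and every certified
relation is contained in some $A_k$. Let $\ell_k$ be a threshold of $A_k$.

A \emph{population} is a linearly ordered set of processes, possibly infinite.
A \emph{configuration} maps it to $Q$. The \emph{patterns} of a pair $(c,c')$
of configurations are the words over $Q\times Q$ read off at finite sets of
processes. The \emph{level} $\lev(c,c')$ is the least $k$ such that $A_k$
contains all these patterns, or $\infty$ if there is none. Deleting processes
does not increase the level, and
\begin{equation}
\label{eq:triangle}
\lev(c,c'')\leq 1+\max\{\lev(c,c'),\lev(c',c'')\}.
\end{equation}

\subsubsection*{Strips.}
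A \emph{strip} is a finite sequence of \emph{layers}, which are finite nonempty
sets of configurations of a common population. A \emph{far pair} consists of
configurations from layers $i$ and $j\geq i+2$. The \emph{height} of a strip is
the largest level of a far pair, or $0$ if there is none. Its \emph{mesh} is
the same maximum restricted to $j\leq i+3$. A \emph{window} is a strip formed
by consecutive layers.

In a strip of mesh at most $h$, extending a window of height at most $h$ by one
layer gives height at most $h+1$. To see this, apply~\eqref{eq:triangle} at the
layer at distance two from the new one. Also, the union of two adjacent windows
of height at most $h$ has height at most $h+2$. Indeed, a far pair in the union
lies in one of the windows extended by at most two layers, or splits into two
far pairs at the last layer of the first window.

A sequence $(S_n)$ of strips is \emph{wild} if the meshes are bounded and the
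heights tend to infinity. Each single height is then finite. A
\emph{refinement} is a wild sequence whose $j$th member is a window of
$S_{n_j}$, for some $n_1<n_2<\cdots$. Every set of windows of unbounded height
contains a refinement.

If $R$ is not certified, there are $K$-paths whose end points have arbitrarily
large level. With one configuration per layer they form a wild sequence. We
will simplify this sequence until it cannot be wild.

\subsubsection*{Layouts.}
A \emph{layout} of a wild sequence divides each population into a \emph{frame}
and a fixed number of \emph{segments}. Each segment is a finite interval. The
configurations of $S_n$ must have boundedly many different restrictions to the
frame, independently of $n$. For the $K$-paths we take the whole population as
the only segment.

\subsubsection*{Ranks.}
Fix a segment $\sigma$, that is, one interval in each population. A
\emph{$(w,\epsilon)$-group} in a window is a probability distribution on
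increasing $w$-tuples from $\sigma$ with the following property: in each
configuration of the window, the probability that two members of the tuple have
the same state is at most $\epsilon$. The \emph{hull} of a tuple or group is
the least interval containing all its processes. Tuples or groups are
\emph{disjoint} if their hulls are.

Let $N_w(\sigma)$ be the supremum of all $d$ such that, for every $\epsilon>0$,
the windows with $d$ disjoint $(w,\epsilon)$-groups have unbounded height. We
have $N_1\geq N_2\geq\cdots$ and $N_{|Q|+1}=0$. The \emph{rank} of $\sigma$ is
$(m,N_{m+1}(\sigma))$, where $m$ is the number of $w\geq1$ with
$N_w(\sigma)=\infty$. Ranks are pairs of natural numbers, ordered
lexicographically.

\subsection{Creating a Block}
\label{sec:block}

Suppose that $N_m(\sigma)=\infty$ for some $m\geq1$. We will replace a part of
$\sigma$ by infinitely many copies of $m$ processes, all copies behaving alike.
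They will be the middle part of the marked words in (C3).

A \emph{flock} is a sequence $(\nu_n)$ such that, for some $\epsilon_n\to0$,
$\nu_n$ is an $(m,\epsilon_n)$-group in $S_n$, and each process lies in the
hull of the random tuple with probability at most $\epsilon_n$. Flocks pass to
refinements. Conditioning on events of probability bounded away from $0$ gives
a flock again.

An event of probability at least $\eta$ contains at least $\eta/\epsilon_n$
disjoint tuples. To find them, repeatedly take a tuple whose last process is
leftmost, and discard all tuples whose hull contains that process.

For a configuration $z$ and $f\in Q^m$, let $[z=f]$ be the event that the tuple
has states $f$ in $z$. A flock is \emph{$\delta$-mixing} if there are $\eta>0$
and $k$ with the following property. For all $n$, all events $B,B'$ of
probability at least $\delta$, and every window of $S_n$ of height above $k$,
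there are a configuration $z$ in the window and $f\in Q^m$ with
\[ \nu_n(B\cap[z=f])\geq\eta \quad\text{and}\quad \nu_n(B'\cap[z=f])\geq\eta. \]
This property also passes to refinements.

\begin{lem}
\label{lem:mixing}
For every flock and $0<\delta<1$, some refinement has a $\delta$-mixing flock
whose supports are contained in those of the given flock.
\end{lem}

\begin{proof}
Consider refinements with flocks supported in this way. Call $a$
\emph{attainable} if, for one of them, every window above some fixed height
contains a $z$ with $\nu_n[z=f]\geq a$ for some $f$. The number $|Q|^{-m}$ is
attainable. Let $a^*$ be the supremum of the attainable numbers, let
$\eta=a^*\delta/3$, and take a refinement and a flock that attain $a^*-\eta$.
Call $(z,f)$ \emph{strong} if $\nu_n[z=f]\geq a^*-\eta$.

Suppose that this flock is not $\delta$-mixing with constant $\eta$. Then there
is a further refinement with events $B_n,B_n'$ of probability at least $\delta$
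such that every $[z=f]$ intersects one of them in probability less than $\eta$.
Call a strong pair \emph{red} if this holds for $B_n$. If the windows without a
red pair have unbounded height, refine to them and exchange $B_n$ and $B'_n$.
In either case, every window above some fixed height now contains a red pair.

For large $n$, the complement of $B_n$ therefore has probability at least
$a^*-2\eta$, and conditioning on it gives a flock. In this flock, $[z=f]$ has
probability at least $(a^*-2\eta)/(1-\delta)>a^*$ for each red pair $(z,f)$.
This contradicts the choice of $a^*$.
\end{proof}

\begin{lem}
\label{lem:delete}
For $0<\delta<1$, some refinement has a $\delta$-mixing flock supported in
intervals $J_n$ of $\sigma$, such that the sequence stays wild when the $J_n$
are deleted.
\end{lem}

\begin{proof}
Refine so that $S_n$ has $n$ disjoint $(m,1/n)$-groups. Let $D$ be the closed
set of all patterns of far pairs. By (H2) we can refine so that further
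refinements do not change $D$. By (H3), $D$ is a finite union of products with
at most $r$ factors, for some $r$. Divide the groups into $r+1$ consecutive
batches of nearly equal size, and average each batch. This gives $r+1$ flocks
with disjoint hulls $J^0_n,\dots,J^r_n$. Apply Lemma~\ref{lem:mixing} to each
flock in turn.

Let $D^j$ be the set of patterns of far pairs after deleting the $J^j_n$. We
claim that $D=\bigcup_jD^j$. Take a word in one of the products, factored as
$w_1w_2\cdots$ with $w_i\in e_i$, and double each $w_i$ that belongs to a
starred factor. The result is in $D$, so it occurs in a far pair. Say that an
interval \emph{spoils} $i$ if it intersects both copies of a doubled $w_i$, or
contains the position of an undoubled $w_i$. At most one of our disjoint
intervals spoils a given $i$. So one of them spoils nothing, and the original
word survives its deletion.

No $A_k$ contains $D$. Hence some $D^j$ is contained in no $A_k$, and we take
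$J_n=J^j_n$ along a suitable subsequence.
\end{proof}

Take the outcome of Lemma~\ref{lem:delete} for some $\delta<|Q|^{-m}$, with
mixing constants $\eta$ and $k$. For large $n$, cut $S_n$ greedily into
shortest windows that have height above $k$ even without their first and last
layers. Attach any remainder to the last window. We call these windows
\emph{slabs}. By the bounds on extending and joining windows, their heights are
bounded independently of $n$.

Define a strip $S_n'$ as follows. Replace $J_n$ by the \emph{block}
$\mathbb N\times\{1,\dots,m\}$, ordered lexicographically. For a configuration
$c$ and $g\in Q^m$, let $c[g]$ read $ggg\cdots$ on the block and agree with $c$
elsewhere. Call $g$ \emph{heavy} at $c$ if $\nu_n[c=g]\geq\delta$; some $g$
always is. Each slab gives one layer of $S'_n$, which consists of all $c[g]$
with $c$ in the slab and $g$ heavy at $c$. Thus each window $V$ of $S'_n$ comes
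from a window $V^\circ$ of $S_n$.

\begin{lem}
\label{lem:block}
After dropping finitely many members, $(S'_n)$ is wild. If a set of its windows
$V$ has unbounded height, so has the set of windows $V^\circ$.
\end{lem}

\begin{proof}
Fix $h$, and let $n$ be so large that $\eta/\epsilon_n\geq\ell_h$. We show that
$V$ has height at most $h+1$ if $V^\circ$ has height at most $h$. Let
$(c[g],c'[g'])$ be a far pair of $V$. A whole slab lies between $c$ and $c'$.
Apply the mixing property to this slab without its first and last layers, with
$B=[c=g]$ and $B'=[c'=g']$. We obtain $z$ and $f$, where $(c,z)$ and $(z,c')$
are far pairs of $V^\circ$. The interval $J_n$ contains $\ell_h$ disjoint
tuples with states $g$ in $c$ and $f$ in $z$. So every pattern of $(c[g],z[f])$
of length at most $\ell_h$ is a pattern of $(c,z)$, and $\lev(c[g],z[f])\leq h$.
Likewise $\lev(z[f],c'[g'])\leq h$, and~\eqref{eq:triangle} gives the bound.

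Four consecutive slabs have bounded height, so the meshes are bounded for large
$n$. The second claim follows as well, because finitely many strips of finite
mesh have bounded height. Finally, consider a far pair of $S_n$ with $J_n$
deleted. It lies within two adjacent slabs, or it is a restriction of a far
pair of $S'_n$. By Lemma~\ref{lem:delete}, the heights of the $S'_n$ therefore
tend to infinity.
\end{proof}

\subsection{Completeness}

A process $x$ \emph{meets the block} in a configuration that reads $ggg\cdots$
on the block if the state of $x$ is an entry of $g$. If a neighbor of the block
agrees with the same entry at two times, it can be treated as part of the block
in between. This is where the induction rule applies.

\begin{lem}
\label{lem:absorb}
Consider a wild sequence with a block, and finite intervals $U_n$ immediately
to the left (or right) of the block. One of the following sets of strips has
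unbounded height:
\begin{enumerate}
\item[(i)] the strips with $U_n$ deleted;
\item[(ii)] the strips obtained by choosing $x\in U_n$ and a window in which
$x$ never meets the block, and deleting the processes strictly between $x$ and
the block.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $h$ bounds these heights and the meshes. A far pair and a finite
set $Z$ of processes outside the block give a marked word $u[\beta]v$. Here
$\beta$ is read off one period of the block, and $u$ and $v$ are read off $Z$.
Let $H$ be the set of all these marked words. It is preserved by deleting
letters of $u$ and $v$, so it is regular by (H1). We verify the premise of (C3)
with $A=A_{h+6}$ and $N=2m+1$. Then one certified relation contains all
patterns of far pairs, which contradicts wildness.

Take a member of $H$, given by $Z$ and by configurations $c,c'$ in layers
$i,j$. If $Z\cap U_n$ is empty, it lies in $A_h$ by (i). Otherwise let $x$ be
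the member of $Z\cap U_n$ closest to the block, and delete the processes
between $x$ and the block. We walk from $c$ to $c'$. Start at $c$ with $t=i$,
and repeat the following as long as $x$ meets the block in some layer $s$ with
$t+2\leq s\leq j-2$.
\begin{enumerate}
\item Take the least such $s$, and step to a configuration $e$ of layer $s$ in
which $x$ agrees with an entry of the block, say the $a$th.
\item Let $t\leq j-2$ now be the last layer with a configuration $e'$ in which
$x$ agrees with the $a$th entry. If $t\geq s+2$, step to $e'$.
\end{enumerate}
Finally, step to $c'$. No index $a$ is used twice, so there are at most $2m+1$
steps. Each step is a far pair, and our member of $H$ is the composition of the
marked words of the steps.

In a step from $e$ to $e'$, the letter at $x$ is the $a$th letter of the middle
part and is adjacent to that part. Removing it leaves a member of $H$, so this
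marked word reduces to $H$. Every other step spans a possibly empty window in
which $x$ never meets the block, and at most three more layers on each side. By
(ii), its marked word lies in $A_{h+6}$.
\end{proof}

\begin{lem}
\label{lem:rank}
From a wild sequence with a layout and a segment $\sigma$, we obtain a wild
sequence with a layout in which $\sigma$ is replaced by at most two segments of
smaller rank, and no other rank has increased.
\end{lem}

\begin{proof}
Let $(m,d)$ be the rank of $\sigma$. A single process is a
$(1,\epsilon)$-group. So if $m=0$, then $\sigma$ has at most $d$ processes for
large $n$, and we add it to the frame.

Let $m\geq1$. Choose $0<\epsilon<1$ such that the windows with $d+1$ disjoint
$(m+1,\epsilon)$-groups in $\sigma$ have bounded height. Create a block as in
Section~\ref{sec:block} with $\delta=\epsilon|Q|^{-m}/2$, and add it to the
frame. Apply Lemma~\ref{lem:absorb} to the part of $\sigma$ left of the block,
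pass to a wild sequence that it provides, and do the same on the right. In case
(i) the part disappears. In case (ii) we add $x$ to the frame, and the part
beyond $x$ becomes a segment $\sigma'$.

Each window $V$ of the resulting sequence comes from a window $V^\circ$ of the
original one, with the same configurations on the surviving processes. Deleting
processes does not increase heights. So by Lemma~\ref{lem:block}, windows $V$
of unbounded height come from windows $V^\circ$ of unbounded height. Hence no
$N_w$ increases for the other segments.

Now consider $\sigma'$ and its process $x$. For each configuration $c$ of
$V^\circ$, the window $V$ contains $c[g]$ for every heavy $g$. So the state of
$x$ in $c$ occurs in no heavy $g$. The remaining $g$ have total probability at
most $\delta|Q|^m=\epsilon/2$. Once $\epsilon_n\leq\epsilon/2$, attaching $x$
to the random tuple of the flock therefore gives an $(m+1,\epsilon)$-group in
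$V^\circ$. Its hull lies in $\sigma$ and avoids $\sigma'$. By the choice of
$\epsilon$, the windows $V$ with $d$ disjoint $(m+1,\epsilon)$-groups in
$\sigma'$ have bounded height. Thus case (ii) does not occur if $d=0$, and
otherwise $N_{m+1}(\sigma')<d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closure}]
If $R$ is not certified, there is a wild sequence with a layout.
Lemma~\ref{lem:rank} decreases the multiset of ranks, so after finitely many
applications no segment is left. Each strip then has boundedly many different
configurations. The members of a far pair are connected by steps that advance
two or three layers, and the levels of these steps are at most the mesh. After
cutting out repetitions, the number of steps is bounded.
By~\eqref{eq:triangle} the heights are bounded, a contradiction.
\end{proof}

\section{Parameterized Synthesis under Fair Inputs}
\label{sec:fair}

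We now return to synthesis. We define universal specifications and fair
environments, show that every positive instance has a finite witness, and turn
the witness into a template.

\subsection{Definitions}

\subsubsection*{Universal Specifications.}
A \emph{step constraint} is a finite conjunction of formulas
$\forall i_1<\dots<i_k.\ \psi$, where $\psi$ is a Boolean combination of
variables $v$ and formulas $\nextt v$, for variables $v$ of the quantified
processes. It remains true when processes are deleted. A \emph{universal
specification} has the form
\[ \Phi\;=\;\forall i.\,\varphi(i)\ \wedge\ \always\theta, \]
where $\varphi$ is any LTL formula over the variables of one process and
$\theta$ is a step constraint. For example, $\theta$ can say that at most $k$
processes hold a resource, or that an output is the same in all processes and
so acts as a shared signal. All specifications in
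Theorem~\ref{thm:dichotomy}\,a) are universal.

\subsubsection*{Fair Environments.}
Let $\alpha$ be a step constraint. Given the current valuation and the next
outputs, call a vector of next inputs \emph{allowed} if it satisfies $\alpha$.
We call $\alpha$ an \emph{environment} if every vector that is allowed for a
subset of the processes, including the empty subset, extends to an allowed
vector for all processes. Examples are the constraint \emph{true}, and the
assumptions that requests stay raised until they are granted, that an input is
shared by all processes, or that at most one process is scheduled in each step.

In each step the inputs are drawn uniformly from the allowed vectors. We say
that $\Phi$ is \emph{fairly realizable for all $n$} under $\alpha$ if for every
$n\geq1$ some randomized controller satisfies $\Phi$ with probability one.

\begin{thm}
\label{thm:main}
Given a universal specification $\Phi$ and an environment $\alpha$, it is
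decidable whether $\Phi$ is fairly realizable for all $n$. If it is not, one
can compute an $n$ for which it fails. If it is, one can compute a randomized
template whose chains of all lengths satisfy $\Phi$ with probability one, and
satisfy $\always\theta$ on every allowed input sequence.
\end{thm}

\subsection{Witnesses}

Translate $\varphi$ into a deterministic parity automaton. A local state
consists of the current valuation of a process and the state of its automaton,
and has the priority of that state. Let $Q$ be the set of local states and
$q_0$ the local state at time $0$. A configuration is a word $w\in Q^n$, and an
\emph{action} is a vector of next outputs. Each allowed input vector gives a
\emph{successor}. An action is \emph{legal} at $w$ if the steps to all
successors satisfy $\theta$. For a set $W$ of configurations, an action is
\emph{$W$-safe} if it is legal and all successors are in $W$. Let $\Move_W$
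relate each $w\in W$ to its successors under $W$-safe actions.

Restrict a configuration and an action to a subset of the processes. Then
\begin{equation}
\label{eq:restrict}
\text{the successors of the restriction are the restrictions of the successors.}
\end{equation}
One inclusion holds because $\alpha$ is a step constraint, and the other
because allowed vectors extend. Hence legal actions restrict to legal actions.
If $W$ is closed, $W$-safe actions restrict to $W$-safe actions. So $\Move_W$
is a closed relation, and an automaton for it is computable from one for $W$.

An \emph{annotated} configuration $(w,p)$ also assigns an even priority $p_i$
to each process $i$. Steps leave $p$ unchanged, and the notions above apply to
sets of annotated configurations as well. A \emph{witness} consists of a closed
set $W$ of configurations and a closed set $T$ of annotated configurations with
the following properties.
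\begin{enumerate}
\item[(W1)] $q_0^n\in W$ for all $n$.
\item[(W2)] From each $w\in W$, some $\Move_W$-path leads to a configuration
that has an annotation in $T$.
\item[(T1)] Each $(w,p)\in T$ has a $T$-safe action, and $w_i$ has priority at
most $p_i$ for all $i$.
\item[(T2)] From each $(w,p)\in T$ and for each $i$, some $\Move_T$-path leads
to a configuration in which process $i$ has priority $p_i$.
\end{enumerate}
Paths may have length zero.

\begin{lem}
\label{lem:witness}
If $\Phi$ is fairly realizable for all $n$, then there is a witness.
\end{lem}

\begin{proof}
For each $n$, the configurations and actions form a finite Markov decision
process. An \emph{end component} is a nonempty set of configurations, each with
a nonempty set of actions whose successors stay in the set, such that the
resulting graph is strongly connected. Under any controller, the pairs of
configurations and actions that occur infinitely often form an end component
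with probability one~\cite{dA97}. Call an end component \emph{good} if its
actions are legal and, for each $i$, the largest priority $p_i$ of process $i$
in it is even.

Let $T$ consist of the configurations of all good end components, each
annotated with the vector $p$ of its component. By~\eqref{eq:restrict},
restricting a good end component to a subset of the processes gives a good end
component with the restricted vector. So $T$ is closed. The actions of a good
end component are $T$-safe, which gives (T1) and (T2).

Let $W_0$ be the set of configurations from which some controller satisfies
$\always\theta$ and all parity conditions with probability one. Such a
controller uses only $W_0$-safe actions with positive probability, and it
reaches a good end component with probability one. So $W_0$ satisfies (W1) and
(W2). Let $W$ be the set of subwords of members of $W_0$.
By~\eqref{eq:restrict}, $\Move_{W_0}$-paths restrict to $\Move_W$-paths. Since
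$T$ is closed, $W$ also satisfies (W1) and (W2).
\end{proof}

\subsection{From Witnesses to Templates}

\begin{lem}
\label{lem:template}
From automata for a witness one can compute a template with the properties
stated in Theorem~\ref{thm:main}.
\end{lem}

\begin{proof}
Consider the following controller. As long as the configuration has no
annotation in $T$, it plays a random $W$-safe action, which exists by (W2).
When there is such an annotation, it chooses one, keeps it forever, and plays
random $T$-safe actions, which exist by (T1). The probabilities may be
arbitrary, provided that they depend only on the current, possibly annotated,
configuration and are positive for every permitted choice.

All actions played are legal, so $\theta$ is never violated. For each $n$ we
obtain a finite Markov chain. By (W2), the controller chooses an annotation $p$
with probability one. From then on, process $i$ sees no priority above $p_i$ by
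(T1), and with probability one it sees $p_i$ infinitely often by (T2). So
$\Phi$ holds with probability one.

It remains to distribute the controller. Each process stores its local state
and its part of the annotation, if there is one. A choice of the controller is
a word that gives each process an annotation, or none, and its next outputs.
The relation between stored words and permitted choices is effectively regular.
Take a deterministic automaton that reads this relation from left to right.

The first message travels from right to left. Process $i$ receives the set
$F_i$ of states from which the automaton accepts for some choices of the
processes $i+1,\dots,n$. Here $F_n$ is the set of accepting states. From $F_i$
and its own stored letter, the process computes $F_{i-1}$ and passes it on. The
second message is a state of the automaton, beginning with the initial state.
Process $i$ picks uniformly among its choices that take this state into $F_i$,
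and passes on the new state. This produces exactly the permitted choices, each
with positive probability. Neither the memory of a process nor the set of
messages depends on $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given automata for closed sets $W$ and $T$, Theorem~\ref{thm:closure} provides
automata for the reflexive and transitive closures of $\Move_W$ and $\Move_T$.
The four conditions on a witness then become inclusions between regular
languages; for (T2), an additional track marks the position $i$. So it is
decidable whether $(W,T)$ is a witness.

We run two searches in parallel. The first enumerates pairs of closed sets and
looks for a witness. The second decides for $n=1,2,\dots$ whether the instance
with $n$ processes can be satisfied with probability one, which is possible for
LTL goals in finite Markov decision processes~\cite{CY95}. If $\Phi$ is fairly
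realizable for all $n$, the first search succeeds by Lemma~\ref{lem:witness},
and Lemma~\ref{lem:template} gives the template. Otherwise there is no witness
by Lemma~\ref{lem:template}, and the second search finds an $n$ that fails.
\end{proof}

If there are no inputs, fairness plays no role. An instance is then fairly
realizable exactly if it has a model.

\begin{cor}
\label{cor:sat}
It is decidable whether a universal specification is satisfiable for every
number of processes.
\end{cor}

\section{Synthesizing a Prioritized Arbiter}
\label{sec:example}

We illustrate the results on the specification from Section~\ref{sec:intro}.
The automaton for $\always(r\rightarrow\eventually g)$ records whether a
request is pending. It has priority $1$ if so, and priority $2$ otherwise.

\subsection{Worst-Case Inputs}
The first two lines form a GR(1) requirement with a lock-like invariant. The
set of all states is a waiting set, since a process can always withhold its
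grant, and one grant clears a pending request. Lemma~\ref{lem:ring} gives a
ring in which the holder of the token grants and passes the token on. This is
the implementation found in~\cite{JB14}. With the third line, the specification
is unrealizable for two processes, because process $1$ may request forever.

\subsection{Fair Inputs}
Let $\alpha$ be \emph{true}. Let $W$ consist of the configurations with at most
one grant, and let $T$ annotate them with priority $2$ everywhere. Granting
nothing is always $T$-safe. For (T2), first let all requests drop and then
grant to process $i$. So $(W,T)$ is a witness for all three lines.

The template can be simplified to use a single bit, which enters at process $1$
with value $1$. A process that receives $1$ grants with probability $1/2$. It
forwards $1$ exactly if it received $1$, did not grant, and has no current
request.

Here the paths required of a witness are short. In general they are not. The
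Towers of Hanoi form a universal specification without inputs, in which the
processes are the disks in order of size and their outputs name the pegs. The
rules of the puzzle are step constraints on pairs $i<j$, and the shortest
solution has $2^n-1$ moves.

\section{Conclusions and Future Work}
\label{sec:conclusion}

We have studied parameterized realizability as a property of the specification
alone. For worst-case inputs and invariants on pairs of outputs, the
classification is complete. Token rings suffice for GR(1) requirements with
lock-like invariants, and every other invariant makes the problem undecidable.
For \LTLX\ requirements, a single lock does so. Under fair inputs, the problem
is decidable for all universal specifications, and realizability of each
instance implies that one computable template implements them all.

These results have limits. The templates of Theorem~\ref{thm:main} guarantee
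liveness only with probability one, and by Theorem~\ref{thm:dichotomy} no
decision procedure exists for the same specifications under worst-case inputs.
Our algorithm searches for certificates, and we prove no bound on its running
time or on the size of the template. The expected response time of a random
walk may be exponential in $n$. Our systems are synchronous, and specifications
can refer to the order of the processes but not to the successor $i+1$.

The complexity of fair parameterized synthesis is the first question left open.
Further questions are whether deterministic templates always suffice, whether
Theorem~\ref{thm:dichotomy} extends to invariants on more than two processes,
and whether Theorem~\ref{thm:main} extends from a linear order to trees.

\end{document}
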